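\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sse}{\subseteq}
\newcommand{\es}{\varnothing}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pct}{pct}

\begin{document}

\title[The optimal bound involving the weak Lindel\"of degree]{The optimal cardinality bound involving the weak Lindel\"of degree and the character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Ginsburg and Woods asked in 1978 whether $|X|\leq 2^{wL(X)\chi(X)}$ for every regular space $X$. Bella and Carlson proved this inequality for Urysohn or quasiregular spaces that have a $\pi$-base of sets of size at most $2^{wL(X)\chi(X)}$. We determine the exact bound when nothing is assumed about $\pi$-bases: $|X|$ is smaller than the first measurable cardinal above $wL(X)\chi(X)$, and no smaller bound holds, even for zero-dimensional spaces. In particular, the question has a negative answer in ZFC.

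There are first countable, weakly Lindel\"of, zero-dimensional spaces of cardinality $\cont^+$, and of arbitrarily large cardinality below the first measurable cardinal. They can be chosen to be Moore spaces, or to be pseudocompact and homogeneous. This answers all five questions of Bella and Carlson. We also construct perfectly normal c.c.c.\ spaces of countable tightness of every infinite cardinality. Hence $|X|\leq 2^{wL(X)\psi(X)t(X)}$ fails for normal spaces, which answers a second question of Bell, Ginsburg and Woods.
\end{abstract}

\maketitle

\section{Introduction.}

For a space $X$, the \emph{weak Lindel\"of degree} $wL(X)$ is the smallest infinite cardinal $\lambda$ such that each open cover of $X$ contains at most $\lambda$ sets whose union is dense. If $wL(X)=\omega$, then $X$ is \emph{weakly Lindel\"of}. Bell, Ginsburg and Woods~\cite{BGW} proved that normal spaces satisfy
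\begin{equation}\label{bgw}
|X|\leq 2^{wL(X)\chi(X)}.
\end{equation}
They showed that first countable weakly Lindel\"of Hausdorff spaces can be arbitrarily large, and asked whether \eqref{bgw} holds for regular spaces. The problem is recorded as open in \cite{BCG} and in \cite[Question 1.2]{HS}.

Previous work has produced classes of spaces in which \eqref{bgw} is true. Gotchev~\cite{Got} treated spaces with a regular $G_\delta$-diagonal. Bella and Carlson \cite[Theorem 2.1 and Corollary 2.3]{BC} used a closing-off argument to prove \eqref{bgw} for every Urysohn or quasiregular space with a $\pi$-base of sets of size at most $2^{wL(X)\chi(X)}$. Their results were refined by Bella, Carlson and Gotchev~\cite{BCG} and by Giacopello~\cite{Gia}. Bella and Carlson asked whether \eqref{bgw} holds for Tychonoff spaces, for quasiregular or Urysohn Baire spaces, for feebly compact quasiregular spaces, and for pseudocompact Tychonoff spaces. They also asked whether power homogeneous Tychonoff spaces satisfy $|X|\leq 2^{wL(X)t(X)\pct(X)}$. These are Questions 2.14--2.17 and 3.8 of \cite{BC}, which we cite with the numbering of the 2016 preprint.

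In \S2 we remove the hypothesis on $\pi$-bases and find the best possible conclusion. Let $\meas(\lambda)$ be the least measurable cardinal greater than $\lambda$, and put $\meas(\lambda)=\infty$ if there is none. Theorem~\ref{main} shows that $\meas(\lambda)$ is exactly the supremum of the cardinalities of Urysohn or quasiregular spaces with $wL(X)\chi(X)\leq\lambda$, and that the supremum is approached by zero-dimensional spaces. Thus \eqref{bgw} fails in ZFC for Tychonoff spaces. If there are no measurable cardinals, no function of $wL(X)$ and $\chi(X)$ bounds $|X|$. For $\lambda=\omega$ the examples are Moore spaces (Corollary~\ref{moore}), which also answers questions on diagonals of rank $2$ from \cite{BBR} and \cite{BCG}.

Theorem~\ref{main} has a classical model. Arhangel'ski\u{\i} proved that a Lindel\"of $T_1$ space with points $G_\delta$ is smaller than the first measurable cardinal, and Juh\'asz showed by non-Hausdorff examples that this is sharp; see \cite{Juh} and the introduction of \cite{BS}. Our upper bound adapts the ultrafilter argument. From Juh\'asz's examples we take the idea of using $\omega$ levels, each made of functions on the earlier ones. The additional ingredient is a system of finite ``positions'' that makes the space regular and of small character while leaving enough neighborhoods intersecting.

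In \S3 we show that the first countable examples can be made pseudocompact and homogeneous (Theorem~\ref{homog}). A single space then gives a negative answer to all five questions of Bella and Carlson. In the positive direction, Theorem~\ref{cech} extends the bounds for locally compact spaces in \cite{BC} and \cite{BCG} to \v{C}ech-complete spaces.

In \S4 we turn to Question 4.1 of \cite{BGW}, which asks whether normal spaces satisfy $|X|\leq 2^{wL(X)\psi(X)t(X)}$. Partial positive answers appear in \cite{BC,BCG,Gia}. Theorem~\ref{normal} shows that these three invariants place no bound at all on the size of a perfectly normal space.

Undefined notions are as in \cite{Eng} and \cite{Juh}. Spaces are Hausdorff, cardinal functions take infinite values, and all results are theorems of ZFC.

\section{The optimal bound involving the weak Lindel\"of degree.}

Recall that a space is \emph{Urysohn} if distinct points have neighborhoods with disjoint closures. It is \emph{quasiregular} if each non-empty open set contains the closure of a non-empty open set. We use two standard facts about measurable cardinals~\cite{Jech}. A measurable cardinal $\mu$ is strongly inaccessible and satisfies $\mu\to(\mu)^2_\lambda$ for $\lambda<\mu$. If $\kappa<\meas(\lambda)$, then no free ultrafilter on $\kappa$ is $\lambda^+$-complete.

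\begin{theorem}\label{main}
Let $\lambda$ be an infinite cardinal.
\begin{itemize}
\item[(a)] If $X$ is Urysohn or quasiregular and $wL(X)\chi(X)\leq\lambda$, then $|X|<\meas(\lambda)$.
\item[(b)] Let $\lambda\leq\kappa<\meas(\lambda)$, and let $\theta$ be either $2^\kappa$ or $(2^\kappa)^+$. Then there is a zero-dimensional space $X$ such that $|X|=\theta$, $\chi(X)\leq\lambda$, and $wL(X^r)\leq\lambda$ for $1\leq r\leq\omega$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Suppose that $\mu>\lambda$ is measurable and that $x_\alpha$, $\alpha<\mu$, are distinct points of $X$. Fix an open local base $\{V_\xi(x):\xi<\lambda\}$ at each $x\in X$. Color each pair $\alpha<\beta$ by some $(\xi,\eta)$ such that $V_\xi(x_\alpha)$ and $V_\eta(x_\beta)$ are disjoint. In the Urysohn case, require their closures to be disjoint.

Let $H\in[\mu]^\mu$ be homogeneous of color $(\xi,\eta)$, and put $W_\alpha=V_\xi(x_\alpha)\cap V_\eta(x_\alpha)$ for $\alpha\in H$. These non-empty open sets are pairwise disjoint. After shrinking them in the quasiregular case, we may assume in both cases that their closures are pairwise disjoint.

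Let $p$ be a free $\mu$-complete ultrafilter on $H$. Each $x\in X$ lies in at most one $\overline{W_\alpha}$. By $\mu$-completeness there is therefore $\xi(x)<\lambda$ with
\[
\{\alpha\in H: V_{\xi(x)}(x)\cap W_\alpha=\es\}\in p.
\]
By $\mu$-completeness again, any $\lambda$ members of the cover $\{V_{\xi(x)}(x):x\in X\}$ miss a common $W_\alpha$. This contradicts $wL(X)\leq\lambda$.
\end{proof}

We now prepare the proof of (b). Fix $\lambda$, $\kappa$ and $\theta$ as in its statement. Let $D=\omega$ with the usual order if $\lambda=\omega$, and let $D=[\lambda]^{<\omega}$ ordered by inclusion otherwise. Then $|D|=\lambda$, and $D$ has a least element $0$, finite joins $a\vee b$, and no largest element. Each element has finitely many predecessors. Put $D^+=D\setminus\{0\}$. In the first countable case, $a\not\leq b$ simply means $a>b$.

A function $g:Y\to D$ is \emph{unbounded on} an ultrafilter $p$ on $Y$ if $\{y:g(y)\leq a\}\notin p$ for all $a\in D$. Call a family $\scr G$ of functions from $Y$ to $D$ \emph{rich} if it contains the zero function, is closed under finite joins, and for every free ultrafilter on $Y$ contains a function unbounded on it.

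The first lemma is a version of results of Mycielski~\cite{Myc} and Juh\'asz~\cite{Juh69} on closed discrete subsets of powers of $\omega$. We include a proof.

\begin{lemma}\label{rich}
Every set of cardinality $\theta$ carries a rich family of cardinality at most $\theta$.
\end{lemma}

\begin{proof}
Adding the zero function and closing under finite joins does not increase an infinite cardinality, so only the condition on ultrafilters needs attention.

A free ultrafilter $p$ on $\kappa$ is not $\lambda^+$-complete. Hence there is a function $g:\kappa\to D$ with no fiber in $p$. Since elements of $D$ have finitely many predecessors, $g$ is unbounded on $p$.

Next note that if $e:Y\to Y'$ has no fiber in an ultrafilter $p$, then the image ultrafilter $e(p)$ is free. Moreover, $g\circ e$ is unbounded on $p$ whenever $g$ is unbounded on $e(p)$.

Let $Y=\{0,1\}^\kappa$. For $r\in Y$ define $e_r:Y\to\kappa$ by $e_r(r)=0$ and $e_r(s)=\min\{\xi:s(\xi)\neq r(\xi)\}$ for $s\neq r$. Given a free ultrafilter $p$ on $Y$, choose $r$ so that $\{s:s(\xi)=r(\xi)\}\in p$ for every $\xi<\kappa$. The fiber $e_r^{-1}(\xi)$ meets this set in at most one point, so it is not in $p$. The $2^\kappa$ functions $g\circ e_r$, with $g\in D^\kappa$ and $r\in Y$, therefore settle the case $\theta=2^\kappa$.

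Finally let $\nu=2^\kappa$ and $Y=\nu^+$. Fix injections $j_\beta:\beta\to\nu$ for $\beta<\nu^+$. For $\alpha<\nu^+$ define $u_\alpha,v_\alpha:Y\to\nu$ by
\[
u_\alpha(\beta)=j_\beta(\alpha)\ \text{ for }\beta>\alpha,\qquad v_\alpha(\beta)=j_\alpha(\beta)\ \text{ for }\beta<\alpha,
\]
with value $0$ elsewhere. Let $p$ be a free ultrafilter on $Y$. If some initial segment $\alpha<\nu^+$ belongs to $p$, then $v_\alpha$ has no fiber in $p$. Otherwise all final segments belong to $p$. Suppose that each $u_\alpha$ has a fiber $u_\alpha^{-1}(\xi_\alpha)\in p$. For $\alpha\neq\alpha'$ there is then $\beta>\alpha,\alpha'$ with $\xi_\alpha=j_\beta(\alpha)\neq j_\beta(\alpha')=\xi_{\alpha'}$. This gives an injection of $\nu^+$ into $\nu$, which is impossible. So one of the maps $u_\alpha,v_\alpha$ has no fiber in $p$. Composing these $\nu^+$ maps with the functions already found on $\nu$ finishes the proof.
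\end{proof}

\begin{lemma}\label{cover}
Let $\scr G$ be a rich family on $Y$, let $h:\scr G\to D$, and let $1\leq k<\omega$. There are finite sets $E\sse Y$ and $\scr H\sse\scr G$ with the following property: for every $F\sse Y\setminus E$ with $|F|\leq k$, some $g\in\scr H$ satisfies $g(w)\not\leq h(g)$ for all $w\in F$.
\end{lemma}

\begin{proof}
For $y\in Y$ and $g\in\scr G$ put
\begin{align*}
A_y&=\{(w_1,\dots,w_k)\in Y^k: w_i=y\text{ for some }i\},\\
B_g&=\{(w_1,\dots,w_k)\in Y^k: g(w_i)\not\leq h(g)\text{ for all }i\}.
\end{align*}
We claim that finitely many of these sets cover $Y^k$. If not, some ultrafilter $q$ on $Y^k$ contains none of them. Its projections $p_1,\dots,p_k$ are free, because $q$ contains no $A_y$. Choose $g_i\in\scr G$ unbounded on $p_i$. Then $g=g_1\vee\dots\vee g_k\in\scr G$ is unbounded on every $p_i$. Hence $B_g\in q$, a contradiction.

Choose finite $E$ and non-empty finite $\scr H$ with $Y^k=\bigcup_{y\in E}A_y\cup\bigcup_{g\in\scr H}B_g$. A non-empty $F\sse Y\setminus E$ with $|F|\leq k$ can be listed as a $k$-tuple, and this tuple must lie in $B_g$ for some $g\in\scr H$. For $F=\es$ any $g\in\scr H$ will do.
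\end{proof}

We define pairwise disjoint \emph{levels} $X_n$, $n<\omega$, by recursion. Write $X_{<n}=\bigcup_{i<n}X_i$, and write $\ell(y)=n$ if $y\in X_n$. Each point $y$ will carry two functions
\[
\sigma_y,\,g_y:X_{<\ell(y)}\to D.
\]
Informally, $\sigma_y(x)$ records how deep $y$ lies in the neighborhood base of $x$, and $g_y(x)$ is the depth from which the neighborhoods of $x$ and $y$ stop overlapping freely.

Every $D$-valued function on a set of points is extended by $0$ to all other points, including those constructed later. In particular, $\sigma_y(x)=g_y(x)=0$ if $\ell(x)\geq\ell(y)$. Put $\supp\sigma=\{x:\sigma(x)\neq0\}$. A $D$-valued function $\sigma$ with finite support is a \emph{position} if, for all $y\in\supp\sigma$ and all $x\neq y$ with $\ell(x)\leq\ell(y)$,
\begin{equation}\label{P}
g_y(x)\leq\sigma(x)\vee\sigma(y)\quad\Longrightarrow\quad\sigma(x)=\sigma_y(x).
\end{equation}
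If $\supp\sigma\sse X_{<n}$, this condition mentions only points of $X_{<n}$.

Let $X_0=\{0\}\times\theta$, with $\sigma_y=g_y=0$ for $y\in X_0$. Suppose that $n\geq1$ and that $X_{<n}$ has been constructed and has size $\theta$. By Lemma~\ref{rich}, fix a rich family $\scr G_n$ on $X_{<n}$ with $|\scr G_n|\leq\theta$. Put
\[
X_n=\{(n,\sigma,g):\sigma\text{ is a position},\ \supp\sigma\sse X_{<n},\ g\in\scr G_n\}.
\]
For $y=(n,\sigma,g)$ let $\sigma_y=\sigma$ and $g_y=g$. Then $|X_n|\leq\theta$, so the recursion continues. The set $X=\bigcup_{n<\omega}X_n$ has cardinality $\theta$.

We write $\rho[x\mapsto b]$ for the function that has value $b$ at $x$ and agrees with $\rho$ elsewhere.

\begin{lemma}\label{positions}
Let $\rho$ be a position.
\begin{itemize}
\item[(a)] Suppose that $\supp\rho\sse X_{<n}$, $x\in X_n$ and $b\in D^+$. If $g_x(w)\not\leq\rho(w)\vee b$ whenever $\rho(w)\neq\sigma_x(w)$, then $\rho[x\mapsto b]$ is a position. In particular, $\sigma_x[x\mapsto b]$ is always a position.
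\item[(b)] Suppose that $S\sse X$ and that $\supp\sigma_y\sse S$ for all $y\in S$. Then the restriction of $\rho$ to $S$, extended by $0$, is a position.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $y\in\supp\rho$, condition \eqref{P} involves only values on $X_{<n}$, and these have not changed. For $y=x$ it is the contrapositive of the hypothesis.

(b) Let $\tau$ be the restriction, let $y\in\supp\tau$, and let $x\neq y$ with $\ell(x)\leq\ell(y)$. If $x\in S$, then \eqref{P} says the same for $\tau$ as for $\rho$. If $x\notin S$, then $\tau(x)=0=\sigma_y(x)$.
\end{proof}

For $y\in X$ and $a\in D^+$ define
\[
U_a(y)=\{y\}\cup\{z\in X:\sigma_z(y)\geq a\}.
\]
All points of $U_a(y)$ other than $y$ have level greater than $\ell(y)$. Also $U_a(y)\cap U_b(y)=U_{a\vee b}(y)$.

\begin{lemma}\label{decide}
Let $x\neq y$ be points of $X$ and let $a,b\in D^+$.
\begin{itemize}
\item[(a)] Suppose that $\ell(x)\leq\ell(y)$ and $a\geq g_y(x)$. Then $U_a(y)\sse U_b(x)$ if $\sigma_y(x)\geq b$, and $U_a(y)\cap U_b(x)=\es$ otherwise.
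\item[(b)] Suppose that $\ell(x)>\ell(y)$, $a\geq g_x(y)$ and $a\not\leq\sigma_x(y)$. Then $U_a(y)\cap U_b(x)=\es$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to show that every $z\in U_a(y)$ satisfies $z\neq x$ and $\sigma_z(x)=\sigma_y(x)$. This is clear for $z=y$. Otherwise $\ell(z)>\ell(y)\geq\ell(x)$, so $z\neq x$. Moreover $y\in\supp\sigma_z$ and $g_y(x)\leq a\leq\sigma_z(y)$. Now apply \eqref{P} to the position $\sigma_z$.

(b) Suppose that $z$ lies in both sets. Then $\ell(z)\geq\ell(x)>\ell(y)$, so $z\neq y$ and $\sigma_z(y)\geq a$. Hence $\sigma_z(y)\neq\sigma_x(y)$. It follows that $z\neq x$, and so $x\in\supp\sigma_z$. Since $g_x(y)\leq\sigma_z(y)$, condition \eqref{P} with the roles of $x$ and $y$ exchanged gives $\sigma_z(y)=\sigma_x(y)$, a contradiction.
\end{proof}

By Lemma~\ref{decide}, for all $x,y\in X$ and $b\in D^+$, some $U_a(y)$ is either contained in $U_b(x)$ or disjoint from it. So the sets $U_b(x)$ form a base of clopen sets for a topology on $X$, in which $\{U_a(y):a\in D^+\}$ is a local base at $y$. Points on different levels are separated by Lemma~\ref{decide}(b). For distinct points $x,y$ on the same level, Lemma~\ref{decide}(a) gives $U_a(y)\cap U_b(x)=\es$ for all $a,b\in D^+$. Thus $X$ is a zero-dimensional Hausdorff space with $\chi(X)\leq\lambda$.

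\begin{proof}[Proof of Theorem~\ref{main}(b)]
It remains to estimate $wL(X^r)$. First let $r$ be finite. For $\bar x=(x_1,\dots,x_r)\in X^r$ put $U_a(\bar x)=\prod_{i}U_a(x_i)$. These sets form a local base at $\bar x$. So it suffices to show that for every $f:X^r\to D^+$ there is $S\in[X]^{\leq\lambda}$ such that
\[
W=\bigcup\{U_{f(\bar x)}(\bar x):\bar x\in S^r\}
\]
is dense in $X^r$.

A \emph{task} is a tuple $t=(n,k,m,\tau_1,\dots,\tau_r)$, where $1\leq n,k<\omega$, $m\in D$, and the $\tau_i$ are positions supported in $X_{<n}$. For $g\in\scr G_n$ put
\[
\bar x(t,g)=\big((n,\tau_1,g),\dots,(n,\tau_r,g)\big),\qquad h_t(g)=m\vee f(\bar x(t,g)).
\]
Apply Lemma~\ref{cover} to $\scr G_n$, $h_t$ and $k$ to obtain finite sets $E_t\sse X_{<n}$ and $\scr H_t\sse\scr G_n$.

A set of size at most $\lambda$ supports the positions of at most $\lambda$ tasks. Closing off in $\omega$ steps, we obtain $S\in[X]^{\leq\lambda}$ such that
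\begin{enumerate}
\item $\supp\sigma_y\sse S$ for all $y\in S$, and
\item if all positions of a task $t$ are supported in $S$, then $E_t\sse S$ and $\bar x(t,g)\in S^r$ for all $g\in\scr H_t$.
\end{enumerate}

Let $\bar y\in X^r$ and $a\in D^+$. We show that $U_a(\bar y)$ meets $W$. Put $\rho_i=\sigma_{y_i}[y_i\mapsto a]$, and let $\tau_i$ be the restriction of $\rho_i$ to $S$. By (1) and Lemma~\ref{positions}, all these functions are positions. Choose $n$ greater than every $\ell(y_i)$, and put
\[
F=\bigcup_i\supp\rho_i\setminus S,\qquad k=|F|+1.
\]
Let $m$ be the join of all values of $\rho_1,\dots,\rho_r$, and consider the task $t=(n,k,m,\tau_1,\dots,\tau_r)$.

By (2), $F\sse X_{<n}\setminus E_t$. So there is $g\in\scr H_t$ such that, with $\bar x=\bar x(t,g)\in S^r$ and $b=f(\bar x)$,
\[
g(w)\not\leq m\vee b\quad\text{for all }w\in F.
\]
We have $\sigma_{x_i}=\tau_i$ and $g_{x_i}=g$. If $\rho_i(w)\neq\tau_i(w)$, then $w\in F$, and so $g(w)\not\leq\rho_i(w)\vee b$. By Lemma~\ref{positions}(a), $\rho_i[x_i\mapsto b]$ is a position. Hence
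\[
z_i=(n+1,\rho_i[x_i\mapsto b],0)
\]
is a point of $X$. It satisfies $\sigma_{z_i}(y_i)=a$ and $\sigma_{z_i}(x_i)=b$. Therefore $(z_1,\dots,z_r)\in U_a(\bar y)\cap U_b(\bar x)\sse U_a(\bar y)\cap W$, as required.

Finally, fix $x\in X$. The union of the countably many subspaces $X^r\times\{x\}^{\omega\setminus r}$ is dense in $X^\omega$, and each of them has weak Lindel\"of degree at most $\lambda$. Hence $wL(X^\omega)\leq\lambda$.
\end{proof}

Taking $\kappa=\lambda$ and $\theta=(2^\lambda)^+$, we see that \eqref{bgw} fails at the first possible cardinal, for every $\lambda$. The same space shows that the hypothesis on $\pi$-bases cannot be omitted from \cite[Theorem 2.1]{BC}. Indeed, applied to the cover by singletons, that theorem would give $d(X)\leq2^\lambda$, and hence $|X|\leq d(X)^{\chi(X)}\leq2^\lambda$.

For $\lambda=\omega$ the space has more structure.

\begin{corollary}\label{moore}
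Let $\omega\leq\kappa<\meas(\omega)$ and $\theta\in\{2^\kappa,(2^\kappa)^+\}$. There is a zero-dimensional weakly Lindel\"of Moore space of cardinality $\theta$ with a $\sigma$-disjoint base.
\end{corollary}

\begin{proof}
Let $X$ be the space constructed above with $D=\omega$. For each $a\geq1$ and $n<\omega$, the family $\{U_a(x):x\in X_n\}$ is pairwise disjoint. So $X$ has a $\sigma$-disjoint base. Let $\scr U_a=\{U_a(x):x\in X\}$. If $a$ exceeds all values of $\sigma_y$, then $U_a(y)$ is the only member of $\scr U_a$ containing $y$. Hence $(\scr U_a)_{a\geq1}$ is a development.
\end{proof}

Moore spaces have a $G_\delta$-diagonal of rank $2$. Basile, Bella and Ridderbos \cite[Proposition 4.5]{BBR} proved that Baire spaces with such a diagonal satisfy $|X|\leq wL(X)^\omega$, and asked whether the Baire assumption is needed. In \cite[\S3]{BCG} it is asked whether a weakly Lindel\"of space with such a diagonal has size at most $2^\cont$. By Corollary~\ref{moore}, the assumption is needed and the latter bound fails.

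\section{Pseudocompactness and power homogeneity.}

Let $\lambda=\omega$, so that $D=\omega$, and let $X$ be the space of cardinality $\theta$ from \S2. Note that $\theta^\omega=\theta$. We shall embed $X$ densely in a first countable pseudocompact space. Adding limits to a maximal family of locally finite sequences of open sets is a familiar method; see \cite{Bell,TT}. The next lemma makes it applicable to $X$.

Let $\scr A$ be the algebra of subsets of $X$ generated by the sets $U_a(y)$. Call a sequence $(V_i)_{i<\omega}$ of non-empty members of $\scr A$ \emph{settled} if, for each $A\in\scr A$, either $V_i\sse A$ for all large $i$ or $V_i\cap A=\es$ for all large $i$. It is enough to check this for the generators of $\scr A$.

\begin{lemma}\label{settled}
If $O_i$, $i<\omega$, are non-empty open subsets of $X$, then there are $i_0<i_1<\cdots$ and a settled sequence $(V_j)$ with $V_j\sse O_{i_j}$ for all $j$.
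\end{lemma}

\begin{proof}
Choose $U_{a_i}(y_i)\sse O_i$ and $n_i>\max\{i,\ell(y_i)\}$. Put
\[
z_i=(n_i,\sigma_{y_i}[y_i\mapsto a_i],0).
\]
Since $g_{z_i}=0$, Lemma~\ref{decide}(a) shows that whenever $\ell(x)<n_i$ and $b\geq1$, the set $U_1(z_i)$ is contained in $U_b(x)$ if $\sigma_{z_i}(x)\geq b$, and misses $U_b(x)$ otherwise. In particular, $U_1(z_i)\sse U_{a_i}(y_i)\sse O_i$.

The supports of the functions $\sigma_{z_i}$ have countable union. So there is a subsequence $(i_j)$ along which $\sigma_{z_i}(x)$ converges in $\omega+1$ for every $x\in X$. For fixed $x$ and $b$, the truth value of $\sigma_{z_{i_j}}(x)\geq b$ is then eventually constant. As $n_i\to\infty$, the sequence $V_j=U_1(z_{i_j})$ is settled.
\end{proof}

A \emph{cluster point} of a sequence of sets is a point each of whose neighborhoods meets infinitely many terms. A Tychonoff space is pseudocompact if and only if every sequence of non-empty open sets has a cluster point.

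\begin{lemma}\label{extension}
The space $X$ is dense in a zero-dimensional, first countable, pseudocompact space $P$ of cardinality $\theta$.
\end{lemma}

\begin{proof}
Let $\scr S$ be the set of settled sequences that have no cluster point in $X$. For $s=(V_i)\in\scr S$ put $T_k(s)=\bigcup_{i\geq k}V_i$. These sets are non-empty and clopen in $X$, and they decrease with $k$. Say that $s,t\in\scr S$ are \emph{apart} if $T_k(s)\cap T_k(t)=\es$ for some $k$. Let $\scr M\sse\scr S$ be a maximal family of sequences that are pairwise apart. Let $\scr B$ be the algebra generated by $\scr A$ and the sets $T_k(s)$, where $s\in\scr M$ and $k<\omega$. It is a base of clopen sets for $X$.

For $x\in X$, the ultrafilter $u_x=\{B\in\scr B:x\in B\}$ is generated by the countably many sets $U_a(x)$. For $s\in\scr M$, let $u_s$ be the filter in $\scr B$ generated by the sets $T_k(s)$. We check that $u_s$ contains each generator of $\scr B$ or its complement. For members of $\scr A$ this holds because $s$ is settled, and for the sets $T_l(s)$ it is trivial. If $t\in\scr M\setminus\{s\}$ and $l<\omega$, choose $k\geq l$ with $T_k(s)\cap T_k(t)=\es$. Then $T_l(t)$ is the union of a member of $\scr A$ and the set $T_k(t)$, whose complement is in $u_s$. So $u_s$ decides $T_l(t)$ as well, and $u_s$ is an ultrafilter.

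Let $P=\{u_x:x\in X\}\cup\{u_s:s\in\scr M\}$, as a subspace of the Stone space of $\scr B$. It is zero-dimensional and Hausdorff. It is first countable, since its points are countably generated ultrafilters. The map $x\mapsto u_x$ is a dense embedding, and we identify $X$ with its image. Also $\theta\leq|P|\leq\theta+|\scr A|^\omega=\theta$.

Let $(O_i)$ be a sequence of non-empty open subsets of $P$. Apply Lemma~\ref{settled} to the sets $O_i\cap X$ to obtain a settled sequence $s=(V_j)$. Any cluster point of $s$ is a cluster point of $(O_i)$, so we may assume that $s\in\scr S$. By maximality, some $t\in\scr M$ is not apart from $s$; possibly $t=s$. Then $T_k(t)$ meets $T_l(s)$ for all $k$ and $l$. Hence $u_t$ is a cluster point of $s$.
\end{proof}

Dow and Pearl~\cite{DP} proved that the $\omega$-th power of every zero-dimensional first countable space is homogeneous. This gives the main result of the section.

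\begin{theorem}\label{homog}
Let $\omega\leq\kappa<\meas(\omega)$ and $\theta\in\{2^\kappa,(2^\kappa)^+\}$. There is a homogeneous, pseudocompact, zero-dimensional, first countable, weakly Lindel\"of space of cardinality $\theta$.
\end{theorem}

\begin{proof}
Take $P^\omega$, with $P$ as in Lemma~\ref{extension}. This space is zero-dimensional and first countable, has cardinality $\theta^\omega=\theta$, and is homogeneous by the theorem of Dow and Pearl. It is weakly Lindel\"of because its dense subspace $X^\omega$ is.

To see that it is pseudocompact, let $O_i=\prod_jO_{i,j}$, $i<\omega$, be non-empty basic open sets. As $P$ is first countable and pseudocompact, every sequence of non-empty open sets in $P$ has a subsequence whose terms contain the respective terms of a convergent sequence of points. We can therefore choose infinite sets $I_0\supseteq I_1\supseteq\cdots$ and points $p_{i,j}\in O_{i,j}$, for $i\in I_j$, such that $(p_{i,j})_{i\in I_j}$ converges to some $p_j\in P$. A basic neighborhood of $(p_j)_{j<\omega}$ that restricts only the coordinates up to $J$ meets $O_i$ for all large $i\in I_J$. So $(p_j)_{j<\omega}$ is a cluster point of $(O_i)$.
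\end{proof}

Recall that $\pct(Y)$ is the least infinite cardinal $\tau$ such that $Y$ is covered by compact sets of character at most $\tau$ in $Y$.

\begin{corollary}\label{five}
There is a homogeneous, Tychonoff, pseudocompact, Baire space $Y$ such that $wL(Y)=\chi(Y)=t(Y)=\pct(Y)=\omega$ and $|Y|=\cont^+$. Thus Questions 2.14--2.17 and 3.8 of \cite{BC} all have negative answers.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{homog} with $\theta=\cont^+$. Pseudocompact Tychonoff spaces are feebly compact and Baire, and first countable spaces satisfy $t=\pct=\omega$.
\end{proof}

Although the Baire property does not imply \eqref{bgw}, \v{C}ech-completeness does. For locally compact spaces, the bounds below were proved in \cite{BCG}, sharpening the bounds $2^{wL(Y)\psi(Y)}$ and $2^{wL(Y)t(Y)}$ of \cite{BC}. The category argument follows the pattern of \cite[Lemma 4.6]{BBR}.

\begin{theorem}\label{cech}
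If $Y$ is \v{C}ech-complete, then $|Y|\leq wL(Y)^{\psi(Y)}$. If $Y$ is also power homogeneous, then $|Y|\leq wL(Y)^{t(Y)}$.
\end{theorem}

\begin{proof}
Write $Y=\bigcap_{n<\omega}G_n$ with $G_n$ open in $\beta Y$. For each $n$, cover $Y$ by open subsets of $\beta Y$ whose closures lie in $G_n$. Choose a subfamily $\scr V_n$ of size at most $wL(Y)$ whose union is dense in $\beta Y$. By the Baire category theorem, $\bigcap_n\bigcup\scr V_n$ is a dense subset of $Y$. It is covered by the compact sets $\bigcap_n cl_{\beta Y}V_n\sse Y$, where $V_n\in\scr V_n$. So $Y$ has at most $wL(Y)^\omega$ compact subsets whose union is dense.

Each of these compact sets has size at most $2^{\psi(Y)}$, by Arhangel'ski\u{\i}'s theorem. Hence $d(Y)\leq wL(Y)^{\psi(Y)}$. \v{C}ech-complete spaces satisfy $\pct(Y)=\omega$, and so $\chi(Y)=\psi(Y)$. The first bound now follows from $|Y|\leq d(Y)^{\chi(Y)}$.

Suppose that $Y$ is power homogeneous, and let $\tau=t(Y)=t(Y)\pct(Y)$. Then $\pi\chi(Y)\leq\tau$, and $Y$ is covered by $G_\tau$-sets each of which lies in the closure of a set of size at most $\tau$. (See \cite[Corollary 2.9]{AMR} and the proof of \cite[Theorem 3.1]{BC}.) By Pytkeev's theorem~\cite{Pyt}, every cover of a compact space of tightness at most $\tau$ by $G_\tau$-sets has a subcover of size at most $2^\tau$. So each compact subset of $Y$ lies in the closure of a set of size at most $2^\tau$, and $d(Y)\leq wL(Y)^\tau$. Ridderbos' inequality $|Y|\leq d(Y)^{\pi\chi(Y)}$ for power homogeneous spaces~\cite{Rid} gives the second bound.
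\end{proof}

\section{Normal spaces of countable tightness.}

Normal spaces satisfy \eqref{bgw}. We now show that $\chi(X)$ cannot be replaced there by $\psi(X)t(X)$, even if $wL(X)$ is enlarged to the cellularity $c(X)$. Arbitrarily large Tychonoff c.c.c.\ spaces with points $G_\delta$ were constructed by Shakhmatov~\cite{Sha} and, with the Fr\'echet property, by Uspenski\u{\i}~\cite{Usp}. The issue here is normality.

The construction iterates the separation device of Bing's Example~G~\cite{Bing} through $\omega$ levels, with a topology defined as in the space of Arhangel'ski\u{\i} and Franklin~\cite{AF}. Countable tightness comes from the usual compactness argument for $C_p(K)$ with $K$ compact.

\begin{theorem}\label{normal}
For every infinite cardinal $\kappa$ there is a perfectly normal space $Z$ with $|Z|=\kappa$ and $c(Z)=wL(Z)=\psi(Z)=t(Z)=\omega$.
\end{theorem}

\begin{proof}
Let $Z_0$ be a set of size $\kappa$. Given $Z_n$, let $K_n$ be the power set of $Z_n$ with the topology of the Cantor cube $\{0,1\}^{Z_n}$. Let $C_n$ be the set of continuous functions $K_n\to\{0,1\}$, and put $Z_{n+1}=C_n\times\omega$. We regard the sets $Z_n$ as pairwise disjoint and put $Z=\bigcup_nZ_n$. A Cantor cube of weight $\kappa$ has $\kappa$ clopen sets, so $|Z|=\kappa$.

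For $x\in Z_n$, define $e_x\in C_n$ by $e_x(B)=1$ if and only if $x\in B$. For finite $\scr K\sse K_n$ and $k<\omega$ put
\[
N(x,\scr K,k)=\{(\varphi,j)\in Z_{n+1}: j\geq k\text{ and }\varphi(B)=e_x(B)\text{ for all }B\in\scr K\}.
\]
This set contains $(e_x,j)$ for all $j\geq k$, so these sets generate a proper filter $\scr F_x$ on $Z_{n+1}$. Declare $O\sse Z$ open if $O\cap Z_{n+1}\in\scr F_x$ for all $n$ and all $x\in O\cap Z_n$. This is a topology.

Call $A\sse Z$ \emph{positive at} $x$ if $A$ meets every member of $\scr F_x$. Then $x\in\overline A$. A set is closed if and only if it contains every point at which it is positive. Subsets of $Z_0$ and of the sets $C_n\times\{j\}$ are positive at no point, so they are closed. Hence $Z$ is $T_1$ and every subset of $Z$ is an $F_\sigma$-set. In particular, $\psi(Z)=\omega$.

\smallskip
\emph{Normality.} For $B\sse Z_n$ put $B^*=\{(\varphi,j)\in Z_{n+1}:\varphi(B)=1\}$. Then $B^*\in\scr F_x$ for $x\in B$, and $Z_{n+1}\setminus B^*\in\scr F_x$ for $x\in Z_n\setminus B$. Given disjoint closed sets $H$ and $L$, define
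\[
B_0=H\cap Z_0,\qquad B_{n+1}=\big(B_n^*\cup(H\cap Z_{n+1})\big)\setminus L.
\]
Then $H\cap Z_n\sse B_n\sse Z_n\setminus L$ for all $n$. If $x\in B_n$, then $x\notin L$, so $B_n^*\setminus L\in\scr F_x$, and hence $B_{n+1}\in\scr F_x$. If $x\in Z_n\setminus B_n$, then $x\notin H$, so $Z_{n+1}\setminus(B_n^*\cup H)\in\scr F_x$, and hence $Z_{n+1}\setminus B_{n+1}\in\scr F_x$. Thus $\bigcup_nB_n$ is a clopen set that contains $H$ and misses $L$. Since all subsets are $F_\sigma$-sets, $Z$ is perfectly normal.

\smallskip
\emph{Cellularity.} Let $O_\alpha$, $\alpha<\omega_1$, be non-empty open sets. We may assume that they all meet the same level $Z_n$. Choose $x_\alpha\in O_\alpha\cap Z_n$ and $N(x_\alpha,\scr K_\alpha,k_\alpha)\sse O_\alpha$. By the $\Delta$-system lemma, there are $\alpha\neq\beta$ such that $e_{x_\alpha}$ and $e_{x_\beta}$ agree on $\scr K_\alpha\cap\scr K_\beta$. Every $\{0,1\}$-valued function on a finite subset of $K_n$ has a continuous extension. So some $\varphi\in C_n$ agrees with $e_{x_\alpha}$ on $\scr K_\alpha$ and with $e_{x_\beta}$ on $\scr K_\beta$. Then $(\varphi,k_\alpha+k_\beta)\in O_\alpha\cap O_\beta$. Hence $wL(Z)\leq c(Z)=\omega$.

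\smallskip
\emph{Tightness.} Suppose that $A$ is positive at $x\in Z_n$. For each $k\geq1$, the open sets
\[
\{(B_1,\dots,B_k)\in K_n^k:\varphi(B_i)=e_x(B_i)\text{ for all }i\},
\]
where $(\varphi,j)\in A\cap Z_{n+1}$ and $j\geq k$, cover the compact space $K_n^k$. Let $A_k$ be a finite set of such pairs that gives a subcover. Then $A_k$ meets $N(x,\scr K,l)$ whenever $k\geq\max\{|\scr K|,l\}$. So the countable set $\bigcup_kA_k\sse A$ is positive at $x$.

Now let $M\sse Z$, and let $M'$ be the union of the closures of the countable subsets of $M$. If $M'$ is positive at $x$, then so is a countable subset of $M'$. That subset lies in the closure of a countable subset of $M$, and so $x\in M'$. Thus $M'$ is closed, and $M'=\overline M$. This proves $t(Z)=\omega$.
\end{proof}

\begin{corollary}
The inequality $|X|\leq2^{wL(X)\psi(X)t(X)}$ fails for perfectly normal spaces. Thus Question 4.1 of \cite{BGW} has a negative answer.
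\end{corollary}

Two natural strengthenings of the hypotheses are not decided by these constructions. The first is suggested by Theorem~\ref{homog}. The second is suggested by Theorem~\ref{normal} together with the results on sequential spaces in \cite[\S2]{BC}.

\begin{question}
Does \eqref{bgw} hold for regular countably compact spaces?
\end{question}

\begin{question}
Can a normal, sequential, weakly Lindel\"of space with points $G_\delta$ have more than $\cont$ points?
\end{question}

\end{document}
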